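# A short proof that totally integrable outer billiards are ellipses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bialy proved that a $C^2$ convex curve of positive curvature is an ellipse if its exterior is foliated by invariant curves of the outer billiard map. We give a short proof that uses only Birkhoff's graph theorem and basic analysis. It needs no generating function, no theory of minimizing orbits and no Blaschke–Santaló inequality. We also recover Bialy's versions of the theorem for locally minimizing orbits and for conjugate points.

## 1. Introduction

Let $\gamma$ be a closed convex plane curve of class $C^2$ with positive curvature, and let $\Omega$ be its open exterior. The outer billiard map $T:\Omega\to\Omega$ is defined by requiring that the segment from $z$ to $Tz$ touch $\gamma$ at its midpoint, in the counterclockwise direction. A *rotational invariant curve* is a Jordan curve $\Gamma\subset\Omega$ that is non-contractible in $\Omega$ and satisfies $T\Gamma=\Gamma$.

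**Theorem 1.** *If every point of $\Omega$ lies on a rotational invariant curve, then $\gamma$ is an ellipse. In particular, this holds if $\Omega$ is foliated by such curves.*

**Theorem 2.** *Fix any origin inside $\gamma$. Each of the following conditions implies that $\gamma$ is an ellipse.*

*(a) Every orbit is locally minimizing, in the sense recalled in Section 6.*

*(b) No differential $DT^n$, $n\ge1$, takes a nonzero radial vector to a radial vector.*

### Previous work

These results are due to Bialy [1, Theorems 1.1 and 1.2, Corollary 1.3], who states Theorem 1 for foliations. His is the only proof I know of, and it is the one described in the survey [4]. It follows Hopf's method [8], which was adapted to ordinary billiards in [2].

Bialy constructs a new generating function and computes its second derivatives through a change of variables. Birkhoff's theorem and a criterion from [5] show that all orbits are locally minimizing. A discrete Hopf construction then gives measurable positive Jacobi fields, and a weighted integration shows that the centro-affine length $\Lambda$ of $\gamma$ is at least $2\pi$. Finally, he puts the origin at the Santaló point and applies the Blaschke–Santaló inequality with its equality case. This gives $\Lambda\le2\pi$, with equality only for ellipses.

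### What is new

The contribution of this paper is the proof. We keep Bialy's plan of bounding $\Lambda$ from both sides, and our slope $\mu$ carries the same weight as in [1]. Both bounds get simpler proofs.

* **The lower bound** comes from one formula for $DT$, equation (3), and the integral $\int_0^\infty dt/(1+\zeta^2t^2)$. An infimum of slopes replaces the minimality criterion and the construction of limiting Jacobi fields. A truncation handles the non-compactness of $\Omega$ without using invariant curves near infinity.
* **The upper bound**, including its equality case, reduces to $\cos(\alpha-\beta)\le1$ once the origin is put at the midpoint of a longest chord. This removes the Santaló point and the Blaschke–Santaló inequality.

Several ideas come from elsewhere. Using (3) in place of a generating function is in the spirit of Wojtkowski's mirror-equation proof for ordinary billiards [10]. The infimum of slopes is a form of the Green bundle (see [3]). The fact that invariant graphs exclude conjugate points is standard in converse KAM theory (see [9]); we prove what we need of it.

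The only result from dynamics or convex geometry that we quote is the following classical theorem, which [1] also uses.

**Birkhoff's theorem** ([6]; see [7, Chapter I]). *Let $(\phi,p)\mapsto(\phi_1,p_1)$ be a $C^1$ diffeomorphism of $S^1\times(0,\infty)$ that preserves $d\phi\wedge dp$, extends continuously by the identity to $p=0$, and satisfies $\partial\phi_1/\partial p>0$. Then every invariant non-contractible Jordan curve is the graph of a continuous function of $\phi$.*

## 2. The differential of $T$

Identify the plane with $\mathbb C$ and write $[u,v]=\operatorname{Im}(\bar uv)$ for the determinant. Put the origin anywhere inside $\gamma$, and let $r,\phi$ be polar coordinates. Call a vector $v$ at a point $z$ *positive* if $[z,v]=r^2\,d\phi(v)>0$.

Parametrize $\gamma$ counterclockwise by $s\in\mathbb R/L\mathbb Z$ so that $[\gamma,\gamma']=1$. This parametrization is $C^2$, because the derivative of $s$ with respect to arc length is positive and $C^1$. Differentiating gives $[\gamma,\gamma'']=0$, so
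$$\gamma''=-q\gamma,\qquad q=[\gamma',\gamma'']>0. \tag{1}$$
The *centro-affine length* of $\gamma$, which depends on the origin, is
$$\Lambda=\int_0^L\sqrt q\,ds .$$

The two maps
$$z_\pm(s,t)=\gamma(s)\pm t\gamma'(s),\qquad t>0,$$
are bijections onto $\Omega$. They satisfy $Tz_-=z_+$ and $[z_\pm,\gamma']=1$. Using (1) and $\gamma=z_\pm\mp t\gamma'$, we get
$$dz_\pm=\big((1+qt^2)\,ds\pm dt\big)\,\gamma'\ \mp\ (qt\,ds)\,z_\pm . \tag{2}$$
Both Jacobians $[\partial_sz_\pm,\partial_tz_\pm]$ equal $-qt$. Hence $T$ is a $C^1$ diffeomorphism that preserves orientation and the area $dA=qt\,ds\,dt$. It extends continuously by the identity to $\gamma$.

Let $v_-$ be a vector at $z_-$, let $v_+=DT\,v_-$, and put $a_\pm=[z_\pm,v_\pm]$. The vectors $v_\pm$ are the values of (2) on a single vector of the $(s,t)$-plane. On that vector $a_\pm=(1+qt^2)\,ds\pm dt$, so $a_-+a_+=2(1+qt^2)\,ds$. Therefore
$$v_\pm=a_\pm\gamma'\mp k\,(a_-+a_+)\,z_\pm,\qquad k=\frac{qt}{2(1+qt^2)}>0. \tag{3}$$
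For radial vectors this gives the twist property:
$$v_-=cz_-\ \Longrightarrow\ a_+=c/k,\qquad\quad v_+=cz_+\ \Longrightarrow\ a_-=-c/k. \tag{4}$$

## 3. Invariant curves give positive vector fields

The dynamical hypotheses will be used only through the following condition.

**(P)** *There are continuous, everywhere positive vector fields $w_1,w_2,\dots$ on $\Omega$ such that $DT\,w_n(z)=w_{n+1}(Tz)$.*

Our candidates are the images of the radial field, defined by $w_n(T^nz)=DT^n(z)\,z$. Let $\phi_n(z)$ be the polar angle of $T^nz$, lifted to $\mathbb R$ so that $0<\phi_{n+1}-\phi_n<\pi$. Put
$$J_n(z)=[T^nz,\,DT^n(z)\,z]=|z|\,|T^nz|^2\,\frac{\partial\phi_n}{\partial r}(z).$$
Then (P) holds if $J_n>0$ on $\Omega$ for all $n\ge1$. By (4), we always have $J_1>0$.

**Lemma 3.** *If $J_n\ge0$ on $\Omega$ for all $n\geq1$, then (P) holds.*

*Proof.* Suppose $J_n(z)=0$ for some $n\ge2$. Then $DT^n(z)z=c\,T^nz$ with $c\ne0$. By (4), $J_{n+1}(z)$ has the sign of $c$ and $J_{n-1}(z)$ has the sign of $-c$. One of them is negative, a contradiction. ∎

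**Lemma 4.** *The hypothesis of Theorem 1 implies (P), for any origin inside $\gamma$.*

*Proof.* Let $r_\gamma(\phi)$ be the radial function of $\gamma$. Since $J_1>0$, Birkhoff's theorem applies to $T$ in the coordinates $\phi$ and $p=(r^2-r_\gamma(\phi)^2)/2$.

Let $\Gamma$ be a rotational invariant curve through $z$. It is a graph over $\phi$, so on $\Gamma$ we have $\phi_1=f(\phi_0)$, where $f$ is a lift of a circle homeomorphism. The function $f$ is increasing, because $f(\phi)-\phi$ is periodic. Since $J_1>0$, we have $\phi_1>f(\phi_0)$ at every point outside $\Gamma$. The outside of $\Gamma$ is invariant, being the only component of $\Omega\setminus\Gamma$ of infinite area.

Take $z'=\lambda z$ with $\lambda>1$ and $\phi_0(z')=\phi_0(z)$. By induction,
$$\phi_{n+1}(z')>f(\phi_n(z'))\ge f(\phi_n(z))=\phi_{n+1}(z).$$
Letting $\lambda\downarrow1$ gives $J_n(z)\ge0$ for all $n\geq 1$. Now apply Lemma 3. ∎

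## 4. The lower bound

**Proposition 5.** *If (P) holds, then $\Lambda\ge2\pi$.*

*Proof.* **Step 1: one reflection.** Define the *slope* of a positive vector $v$ at $z$ by
$$\mu(v)=\frac{\operatorname{Re}(v/z)}{[z,v]}.$$
Suppose that $v_-$ and $v_+=DT\,v_-$ are both positive. By (3),
$$\mu(v_\pm)=\operatorname{Re}\frac{\gamma'}{z_\pm}\mp k\,\frac{a_-+a_+}{a_\pm}.$$
With $C=\max|\gamma'|$, this gives
$$\mu(v_-)\ge-C/|z_-|,\qquad \mu(v_+)\le C/|z_+|. \tag{5}$$
Since $(a_-+a_+)(1/a_-+1/a_+)\ge4$, it also gives
$$\mu(v_-)-\mu(v_+)\ \ge\ G(z_-):=\operatorname{Re}\Big(\frac{\gamma'}{z_-}-\frac{\gamma'}{z_+}\Big)+\frac{2qt}{1+qt^2}. \tag{6}$$

**Step 2: the integral of $G$.** Define $\zeta(s)\in\mathbb C$ by $\gamma'=i\zeta\gamma$. Then $\operatorname{Re}\zeta=|\gamma|^{-2}>0$, and
$$\frac{\gamma'}{z_-}-\frac{\gamma'}{z_+}=\frac{i\zeta}{1-i\zeta t}-\frac{i\zeta}{1+i\zeta t}=-\frac{2\zeta^2t}{1+\zeta^2t^2}.$$
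Hence
$$G\,dA=2q\left(\operatorname{Re}\frac1{1+\zeta^2t^2}-\frac1{1+qt^2}\right)ds\,dt .$$
Both $\zeta$ and $\sqrt q$ stay in a compact subset of the open right half-plane, so $G$ is absolutely integrable on $\Omega$. In that half-plane
$$\int_0^\infty\frac{dt}{1+\zeta^2t^2}=\frac{\pi}{2\zeta},$$
since both sides are holomorphic and agree for real $\zeta$. By (1), $q/\zeta=-i\gamma''/\gamma'$. Its real part is $(\arg\gamma')'$, whose integral over $\gamma$ is $2\pi$. Thus
$$\int_\Omega G\,dA=\pi\int_0^L\Big(\operatorname{Re}\frac q\zeta-\sqrt q\Big)\,ds=\pi(2\pi-\Lambda). \tag{7}$$

**Step 3: this integral is not positive.** Define the Borel function
$$m(z)=\inf_{n\ge1}\mu(w_n(z)).$$
The first bound in (5) applies to every $w_n$, and the second applies to $w_2$. So $|m(z)|\le C/|z|$. By (6), $\mu(w_n(z))\ge G(z)+m(Tz)$ for every $n$. Hence
$$m-m\circ T\ge G .$$

The function $m$ need not be integrable, so we truncate it. For $\varepsilon>0$ put
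$$m_\varepsilon=\operatorname{sign}(m)\max(|m|-\varepsilon,0).$$
This function is bounded and has bounded support. As $T$ preserves area,
$$\int_\Omega(m_\varepsilon-m_\varepsilon\circ T)\,dA=0 .$$
The truncation is a nondecreasing 1-Lipschitz function of $m$. So $m_\varepsilon-m_\varepsilon\circ T$ lies between $0$ and $m-m\circ T$, and is therefore at least $-|G|$. Fatou's lemma, as $\varepsilon\to0$, gives
$$\int_\Omega G\,dA\le\int_\Omega(m-m\circ T)\,dA\le0 .$$
By (7), $\Lambda\ge2\pi$. ∎

## 5. The upper bound

**Proposition 6.** *If the origin is the midpoint of a longest chord of $\gamma$, then $\Lambda\le2\pi$. Equality holds only if $\gamma$ is an ellipse.*

*Proof.* Rotations and dilations about the origin do not change $\Lambda$, so we may assume that the chord has endpoints $\pm1$. The tangents at the ends of a longest chord are perpendicular to it. They are thus the only two vertical tangents of $\gamma$.

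Write $\gamma=x+iy$, so that $xy'-x'y=1$. Consider the upper arc, from $1$ to $-1$. In its interior we have $y>0$, $x'<0$ and $y''=-qy<0$. At its ends $y=0$, so $y'=x=\pm1$ there. Hence both $x$ and $y'$ decrease strictly from $1$ to $-1$, and we can write
$$x=\cos\alpha,\qquad y'=\cos\beta .$$
The functions $\alpha$ and $\beta$ increase from $0$ to $\pi$, and are $C^1$ in the interior of the arc. There,
$$\alpha'\beta'\sin\alpha\sin\beta=x'y''=-qx'y=q\,(1-\cos\alpha\cos\beta)\ \ge\ q\sin\alpha\sin\beta,$$
where the last step is $\cos(\alpha-\beta)\le1$. Therefore
$$\sqrt q\le\sqrt{\alpha'\beta'}\le\tfrac12(\alpha'+\beta').$$
So the upper arc contributes at most $\pi$ to $\Lambda$. The same argument applied to $-\gamma$ handles the lower arc. Thus $\Lambda\le2\pi$.

If $\Lambda=2\pi$, then all these inequalities are equalities. On the upper arc this forces $\alpha=\beta$, that is, $y'=x$. Then $x^2-x'y=1$, and
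$$\Big(\frac{1-x^2}{y^2}\Big)'=-\frac{2x\,(x'y+1-x^2)}{y^3}=0 .$$
So the upper arc is half of an ellipse $x^2+cy^2=1$. Likewise, the lower arc is half of an ellipse $x^2+\tilde cy^2=1$. Their curvatures at the point $1$ are $c$ and $\tilde c$. Since $\gamma$ is $C^2$, we get $c=\tilde c$. ∎

**Proof of Theorem 1.** Put the origin at the midpoint of a longest chord. By strict convexity, this point is inside $\gamma$. Lemma 4 and Proposition 5 give $\Lambda\ge2\pi$. By Proposition 6, $\gamma$ is an ellipse. ∎

## 6. Minimizing orbits and conjugate points

This section proves Theorem 2 and is not needed for Theorem 1. The origin is now prescribed, so we first show that it can be moved.

**Lemma 7.** *If (P) holds for one origin inside $\gamma$, then it holds for every origin inside $\gamma$. Consequently, (P) implies that $\gamma$ is an ellipse.*

*Proof.* Let $n\ge2$ and $z=z_-(s,t)=z_+(\tilde s,\tilde t)$. Apply (3) to the step leaving $z$ and to the step arriving at $z$. This gives
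$$w_n(z)=a\gamma'(s)+bz=a\gamma'(\tilde s)-\tilde bz,\qquad a,b,\tilde b>0 .$$
Eliminating $z$ shows that $w_n(z)$ is a combination of $\gamma'(s)$ and $\gamma'(\tilde s)$ with positive coefficients. For every $O$ inside $\gamma$,
$$[z-O,\gamma'(s)]=[\gamma(s)-O,\gamma'(s)]>0,$$
and the same holds for $\tilde s$. So $w_2,w_3,\dots$ satisfy (P) with origin $O$. For the last claim, take $O$ to be the midpoint of a longest chord and apply Propositions 5 and 6. ∎

**Proof of Theorem 2(b).** The hypothesis says that no $J_n$ with $n\ge1$ vanishes anywhere. As $\Omega$ is connected, each $J_n$ has constant sign. Along a ray from the origin, $\phi_n-\phi_0$ is positive and tends to $0$ as $z$ approaches $\gamma$. So $\partial\phi_n/\partial r>0$ somewhere, and hence $J_n>0$ everywhere. Thus (P) holds, and Lemma 7 applies. ∎

For part (a) we recall the definition from [1]. Since $J_1>0$, the pair $(\phi_0,\phi_1)$ is a system of $C^1$ coordinates on the universal cover of $\Omega$. Let $S(\phi_0,\phi_1)$ be the area of the triangle with vertices $0,z,Tz$. An orbit is *locally minimizing* if each finite segment of its sequence of angles is a local minimum, with the two end angles fixed, of the action $\sum_jS(\phi_j,\phi_{j+1})$.

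**Proof of Theorem 2(a).** We have $S=\frac12[z_-,z_+]=t$. By (2),
$$2\,dS=[z_+,dz_+]-[z_-,dz_-]=|Tz|^2d\phi_1-|z|^2d\phi_0 .$$
So the partial derivatives of $S$ are $S_1=-|z|^2/2$ and $S_2=|Tz|^2/2$. In particular $S$ is $C^2$, and $S_{12}<0$ because $J_1>0$. Every orbit satisfies
$$S_2(\phi_{j-1},\phi_j)+S_1(\phi_j,\phi_{j+1})=0 .$$
Differentiate this identity in the radial direction at the initial point. With $u_j=\partial\phi_j/\partial r$, we get
$$b_ju_{j+1}=d_ju_j-b_{j-1}u_{j-1},\qquad u_0=0,\quad u_1>0,$$
where
$$b_j=-S_{12}(\phi_j,\phi_{j+1})>0,\qquad d_j=S_{22}(\phi_{j-1},\phi_j)+S_{11}(\phi_j,\phi_{j+1}).$$

The Hessian of the action in the variables $\phi_1,\dots,\phi_n$ is tridiagonal, with diagonal entries $d_j$ and off-diagonal entries $-b_j$. Its determinant $D_n$ satisfies
$$D_n=d_nD_{n-1}-b_{n-1}^2D_{n-2},\qquad D_0=1,\quad D_{-1}=0.$$
Comparing the two recursions gives
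$$b_1\cdots b_n\,u_{n+1}=D_n\,u_1 .$$
At a local minimum $D_n\ge0$. Hence $J_{n+1}\ge0$ on $\Omega$ for all $n\ge 0$. Lemmas 3 and 7 finish the proof. ∎
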